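\documentclass[12pt]{amsproc}
\usepackage{enumerate}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newcommand{\pr}{\mathrm{Pr}}

\begin{document}
\title[Commuting probability]{Commuting probability for approximate subgroups: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a $K$-approximate subgroup of a finite group $G$, and let $\pr(X,Y)$ denote the proportion of commuting pairs in $X\times Y$. We give short, self-contained proofs of two theorems of Detomi, Morigi and Shumyatsky.\medskip

\noindent Theorem 1.1: If $\pr(A,G)\ge\epsilon>0$, then $A$ is commensurate with an approximate subgroup $B$ for which $[T,\langle B\rangle]$ has bounded order, where $T$ is a normal subgroup of bounded index in $G$.\medskip

\noindent Theorem 1.2: If $\pr(A,A)\ge\epsilon>0$, then some subgroup $C$ with $|C'|$ bounded contains a positive proportion of $A^2$, and boundedly many cosets of $C$ cover $A$.\medskip

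All bounds are explicit functions of $\epsilon$ and $K$. The proofs use neither Schur's theorem nor any form of the BFC theorem.
\end{abstract}
\maketitle

\section{Introduction}

The commuting probability of two nonempty subsets $X,Y$ of a finite group $G$ is
\[\pr(X,Y)=\frac{|\{(x,y)\in X\times Y\mid xy=yx\}|}{|X|\,|Y|}.\]
Call a quantity $(a,b,\dots)$-bounded if some function of $a,b,\dots$ alone bounds it from above. P.~M.~Neumann \cite{neumann} showed that the inequality $\pr(G,G)\ge\epsilon>0$ forces the existence of a normal subgroup $R$ for which $[G:R]$ and $|R'|$ are $\epsilon$-bounded. Detomi and Shumyatsky \cite[Proposition 1.2]{DS} found a relative version: if $H\le G$ and $\pr(H,G)\ge\epsilon$, then $[G:T]$, $[H:B]$ and $|[T,B]|$ are $\epsilon$-bounded for some normal subgroup $T$ of $G$ and some subgroup $B$ of $H$.

Write $X^j$ for the set of products of $j$ elements of $X$, and call $X$ symmetric if it is closed under inversion. Following Tao \cite{tao}, a symmetric set $A\subseteq G$ containing $1$ is a $K$-approximate subgroup if at most $K$ left translates of $A$ cover $A^2$. An account of the theory is given in \cite{toint}.

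Detomi, Morigi and Shumyatsky \cite{DMS} carried both of the above results over to approximate subgroups. The purpose of this paper is to prove their two theorems by a simpler method. We state them with the constants that our proofs give.

\begin{theorem}\label{main}
Suppose that a $K$-approximate subgroup $A$ of a finite group $G$ satisfies $\pr(A,G)\ge\epsilon>0$. Put $\gamma=\epsilon/(2K)$ and $K_0=2K^4/\epsilon$. Then one can find in $G$ a normal subgroup $T$ and a $K_0$-approximate subgroup $B$ for which
\begin{enumerate}[(i)]
\item $|A\cap B|\ge\gamma\max\{|A|,|B|\}$;
\item $[G:T]$ and $|[T,\langle B\rangle]|$ are $(\epsilon,K)$-bounded.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Suppose that a $K$-approximate subgroup $A$ of a finite group $G$ satisfies $\pr(A,A)\ge\epsilon>0$. Put $n=(2K/\epsilon)^{12}$, $s=n^n$ and $\gamma=1/s$. Then one can find a subgroup $C\le G$ for which
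\begin{enumerate}[(i)]
\item $|C\cap A^2|>\gamma|A|$;
\item $|C'|\le s$;
\item at most $\gamma^{-1}K^2$ left cosets of $C$ cover $A$.
\end{enumerate}
\end{theorem}

The proofs in \cite{DMS} start from the set $X$ of elements of $A$ with few conjugates. They first bound the number of conjugates of every element of $\langle X\rangle$, and then appeal to a structure theorem. For Theorem \ref{main} this is the result of \cite{DS} quoted above. Its proof uses Schur's theorem, B.~H.~Neumann's theorem on groups with boundedly finite conjugacy classes (the BFC theorem) \cite{bhn}, a strengthening of the latter by Acciarri and Shumyatsky \cite{AS}, and two extensions of a lemma of Baer. For Theorem \ref{main2} the first stage is carried out twice, and the structure theorem is Shumyatsky's BFC theorem for approximate subgroups \cite{pavel}.

We need neither of these two stages. A double count, made on sets of generators rather than on subgroups, shows that their commutators take only boundedly many values. We then keep only those generators that centralize these values, of which there are still many. The commutators that remain commute with each other and satisfy $[x,y]^i=[x,y^i]$. This identity lets us bound their orders, and hence the order of the abelian group they generate.

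Several ingredients are borrowed. The choice of $X$ goes back to \cite{neumann}. The double count is adapted from Eberhard's proof of P.~M.~Neumann's theorem \cite[Section 2]{eberhard}, where the idea is credited to Manners; there it is made inside a subgroup and followed by Schur's theorem. Passing to a centralizer is a familiar last step, used in \cite{eberhard,DS} once a commutator subgroup is known to be small. Here it comes earlier and is the reason that subgroup is small. The power identity is used to bound orders in \cite[Lemma 2.2]{DS}, and our set $Y$ also has a counterpart in \cite{DS}. From \cite{DMS} we keep the choice $B=X^2$, the elementary comparisons between centralizers and sets of conjugates, the final covering by cosets, and the observation that $\langle X\rangle=\langle E\rangle X^2$ for a small set $E$ (see also \cite{pavel}). Everything that we use is proved below.

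Section 2 collects a few elementary facts, and the two theorems are established in Section 3.

\section{General comments on commutators and coverings}

Our conventions are $x^y=y^{-1}xy$ and
\[[x,y]=x^{-1}x^y=(y^{-1})^xy.\]
For $U,F\subseteq G$ and $g\in G$, put $g^U=\{g^u\mid u\in U\}$, and let $C_U(F)$ be the set of elements of $U$ commuting with every element of $F$. Since conjugation is an automorphism,
\begin{equation}\label{conj}
|(g^{-1})^U|=|g^U|\qquad\text{and}\qquad |(gh)^U|\le|g^U|\,|h^U|.
\end{equation}
If $c$ commutes with $y$ and $d$ commutes with $cx$, the two expressions for a commutator give
\begin{equation}\label{move}
[cx,dy]=[cx,y]=[x,y].
\end{equation}
If $A$ is a $K$-approximate subgroup, then by induction at most $K^{j-1}$ left translates of $A$ cover $A^j$, so $|A^j|\le K^{j-1}|A|$.

\begin{lemma}\label{average}
If $\pr(U,V)\ge\alpha>0$, then more than $\alpha|U|/2$ elements $u\in U$ satisfy $|C_V(u)|\ge\alpha|V|/2$.
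\end{lemma}

\begin{proof}
The numbers $|C_V(u)|/|V|$, for $u\in U$, are at most $1$ and have sum at least $\alpha|U|$. Those smaller than $\alpha/2$ contribute less than $\alpha|U|/2$ to this sum.
\end{proof}

The next statement is Ruzsa's covering lemma (see \cite[Lemma 2.4.4]{toint}).

\begin{lemma}\label{cover}
Let $P,X\subseteq G$, with $X$ symmetric and nonempty. Then $P\subseteq EX^2$ for some $E\subseteq P$ with $|E|\le|PX|/|X|$.
\end{lemma}

\begin{proof}
Take $E\subseteq P$ maximal such that the sets $eX$, for $e\in E$, are pairwise disjoint. Then $|E|\,|X|\le|PX|$. For each $p\in P$ the set $pX$ meets some $eX$, so $p\in eX^2$.
\end{proof}

\section{Proofs of the main results}

Part (ii) of Theorem \ref{main} comes from the following proposition, which asks only for small doubling.

\begin{proposition}\label{core}
Let $X$ be a nonempty subset of a finite group $G$ such that $|X^2|\le\lambda|X|$ and $|x^G|\le m$ for all $x\in X$. Put $r=\lfloor2\lambda m^5\rfloor$. Then $G$ has a normal subgroup $T$ with
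\[[G:T]\le\lfloor 2m\cdot r!\rfloor!\qquad\text{and}\qquad|[T,\langle X\rangle]|\le m^r.\]
\end{proposition}

\begin{proof}
Set
\[Y=\Big\{y\in G\ \Big|\ |C_X(y)|\ge\frac{|X|}{2m}\Big\},\qquad S=\{[x,y]\mid x\in X,\ y\in Y\}.\]
Fix $x\in X$ and $y\in Y$. There are at least $|X|/(2m)$ choices of $c\in C_X(y)$. For each of them, by \eqref{conj}, there are at least $|G|/m^2$ choices of $d\in C_G(cx)$. The pairs $(cx,dy)$ are distinct, and by \eqref{move} they all have commutator $[x,y]$. So each element of $S$ is the commutator of at least $|X|\,|G|/(2m^3)$ pairs in $X^2\times G$, and therefore $|S|\le2\lambda m^3$.

Let $D$ be the set of all conjugates of elements of $S$. An element $x^{-1}x^y$ of $S$ has at most $m^2$ conjugates, so $|D|\le r$. The normal subgroup $N=C_G(D)$ is the kernel of the action of $G$ on $D$, so $[G:N]\le r!$. Put $L=\langle Y\cap N\rangle$. Since $|x^N|\le m$ for all $x\in X$, we have $\pr(N,X)\ge1/m$. Lemma \ref{average} gives $|Y\cap N|\ge|N|/(2m)$, whence $[G:L]\le2m\cdot r!$.

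Let $M$ be generated by those elements of $D\cap N$ that have order at most $m$. These elements commute with each other and are permuted by conjugation. Hence $M$ is normal in $G$ and $|M|\le m^r$.

Now let $x\in X$, $y\in Y\cap N$ and $z=[x,y]$. Then $z\in D$, and $z\in N$ because $N$ is normal. As $y$ centralizes $D$, the equation $x^y=xz$ yields $x^{y^i}=xz^i$ for all $i\ge1$. But $x$ has at most $m$ conjugates, so $z$ has order at most $m$, and $z\in M$. Thus the images of $X$ and $Y\cap N$ in $G/M$ commute elementwise, which means that $[L,\langle X\rangle]\le M$.

Take $T$ to be the kernel of the action of $G$ on the cosets of $L$. Then $T\le L$ and $[G:T]\le[G:L]!$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Recall that $\pr(A,G)\ge\epsilon$. Put
\[m=2/\epsilon,\qquad X=\{x\in A\mid|x^G|\le m\},\qquad B=X^2.\]
The sets $X$ and $B$ are symmetric and contain $1$, and $|A|\le m|X|$ by Lemma \ref{average}. By Lemma \ref{cover} with $P=X^4$, we have $B^2\subseteq EB$, where
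\[|E|\le|A^5|/|X|\le K^4m=K_0.\]
So $B$ is a $K_0$-approximate subgroup. Since $X\subseteq A\cap B$, part (i) follows from
\[\max\{|A|,|B|\}\le|A^2|\le Km|X|=\gamma^{-1}|X|.\]
This also shows that $|X^2|\le Km|X|$. As $\langle B\rangle=\langle X\rangle$, part (ii) is Proposition \ref{core} with $\lambda=Km$.
\end{proof}

The second theorem is proved along the same lines. This time only conjugation by elements of $A$ is under control, so we centralize a few more elements in order to bound the orders of the commutators.

\begin{proof}[Proof of Theorem \ref{main2}]
Recall that $\pr(A,A)\ge\epsilon$. Put $m=2K/\epsilon$, so that $m\ge2K\ge2$ and $n=m^{12}$, and set
\[X=\{x\in A\mid|x^A|\le m\},\qquad B=X^2.\]
Again $X$ is symmetric and contains $1$. Let $x\in A$. If $a,b\in A$ and $x^a\ne x^b$, then $C_A(x)a$ and $C_A(x)b$ are disjoint subsets of $A^2$. Hence $|C_A(x)|\,|x^A|\le K|A|$, and so $x\in X$ whenever $|C_A(x)|\ge\epsilon|A|/2$. Lemma \ref{average} now gives
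\[|X|>K|A|/m,\qquad\text{whence}\qquad|X^4|\le K^3|A|\le m^3|X|.\]

We claim that
\begin{equation}\label{pigeon}
|C_B(F)|\ge m^{-j|F|}|X|\qquad\text{for every }F\subseteq X^j.
\end{equation}
Indeed, by \eqref{conj} the map $a\mapsto(f^a)_{f\in F}$ takes at most $m^{j|F|}$ values on $X$. If $X_0$ is a largest fibre and $a\in X_0$, then $X_0a^{-1}\subseteq C_B(F)$, which proves the claim.

Let $S=\{[x,y]\mid x,y\in B\}$. Given $x,y\in B$, inequality \eqref{pigeon} provides at least $|X|/m^2$ choices of $c\in C_B(y)$ and, for each of them, at least $|X|/m^4$ choices of $d\in C_B(cx)$. By \eqref{move}, each element of $S$ is therefore the commutator of at least $|X|^2/m^6$ pairs in $X^4\times X^4$. There are at most $m^6|X|^2$ such pairs in all, so $|S|\le m^{12}=n$.

By Lemma \ref{cover}, there is a set $E\subseteq X^3$ with $|E|\le m^3$ and $X^3\subseteq EB$. Multiplying repeatedly by $X$ on the right, we obtain $X^{j+2}\subseteq E^jB$ for all $j\ge1$. Thus $\langle X\rangle=\langle E\rangle B$. Define
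\[W=C_B(S\cup E),\qquad C=\langle W\rangle.\]
Since $S\cup E\subseteq X^8$, inequality \eqref{pigeon} gives
\[|C\cap A^2|\ge|W|>m^{-8(n+m^3)-1}|A|\ge m^{-12n}|A|=\gamma|A|,\]
which is (i).

The commutators $[x,y]$ with $x,y\in W$ lie in $S$, so they are central in $C$. Consequently they generate $C'$. For such $x,y$ and any $i\ge1$, write $y^i=eb$ with $e\in\langle E\rangle$ and $b\in B$. As $e$ commutes with $x$,
\[[x,y]^i=[x,y^i]=[x,eb]=[x,b]\in S.\]
Thus $C'$ is an abelian group generated by at most $n$ elements, each of order at most $n$. This proves (ii).

Finally, apply Lemma \ref{cover} to $P=A$ and the symmetric set $C\cap A^2$. It shows that $A\subseteq FC$ for a set $F$ with
\[|F|\le|A^3|/|C\cap A^2|\le\gamma^{-1}K^2,\]
and (iii) follows.
\end{proof}

The last proof gives slightly more than was stated. The subgroup $C$ is nilpotent of class at most $2$, and $G$ may be infinite as long as $A$ is finite.

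\end{document}
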